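# Constructive and matrix forms of the strong polarization inequality

Claude

*Autonomous unpublished manuscript*

## Abstract

The strong polarization inequality, proved in 2026 by Martínez and Ortega-Moreno, states that for any unit vectors $u_1,\dots,u_n\in\mathbb R^d$ some unit vector $v$ satisfies $\sum_j\langle u_j,v\rangle^{-2}\le n^2$. Their proof averages over all cells of a hyperplane arrangement, and there may be $2^n$ cells.

We solve the problem of finding such a vector, up to an absolute constant. A deterministic polynomial-time algorithm achieves $\sum_j\langle u_j,v\rangle^{-2}\le(4+\epsilon)n^2$, and likewise for arbitrary weights. The same algorithm achieves $\prod_j|\langle u_j,v\rangle|\ge(1.23\,n)^{-n/2}$.

We also prove a matrix form of the inequality for affine hyperplanes, in which the upper bound is a single matrix that depends only on the normals. Together with the recent solution of the Komlós conjecture, this gives lattice points all of whose incident edges avoid the hyperplanes.

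The main ingredient is a convex function with bounded derivative whose second derivative equals $1/s^2$ away from the origin. With it, the inequalities follow from the second-derivative test at an arbitrary local maximum.

## 1 Introduction

A collection of $n$ hyperplanes through the origin divides the unit sphere of $\mathbb R^d$ into cells. Plank theorems and polarization inequalities assert that some point of the sphere is far from all the hyperplanes. They differ in how the $n$ distances are combined.

Bang's lemma [Ban51] controls the smallest distance. Its proof is a local search over sign vectors, and so leads to an algorithm. In this work we give local-search arguments for two finer quantities: the product of the distances and the sum of their inverse squares.

### 1.1 Linear Polarization and Strong Polarization

Let $u_1,\dots,u_n\in\mathbb R^d$ be unit vectors. Benítez, Sarantopoulos and Tonge [BST98] conjectured that some unit vector $v$ satisfies the *linear polarization inequality*
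$$\prod_{j=1}^n|\langle u_j,v\rangle|\ge n^{-n/2}.\tag{1}$$
By the arithmetic–geometric mean inequality, this follows from the *strong polarization inequality* (see [Amb09, ABE13])
$$\sum_{j=1}^n\frac1{\langle u_j,v\rangle^2}\le n^2.\tag{2}$$
Both are sharp for orthonormal vectors.

Martínez and Ortega-Moreno [MO26] proved (2). Galicer, Ortega-Moreno and Pinasco [GOP26] proved the weighted form $\sum_jp_j^2/\langle u_j,v\rangle^2\le1$, where $p$ is any positive probability vector. Further proofs appear in [OG26, Amb26].

The arguments of [MO26, GOP26, OG26] rest on an averaging identity over critical points, one in each cell. The identity shows that a good cell exists but does not locate one. The natural candidate suggested by Bang's lemma, a longest signed sum of the $u_j$, can violate even (1) [Pin26]. This leaves the question of whether $v$ can be found efficiently.

### 1.2 Main Results

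#### 1.2.1 Algorithms

The vectors $u_j$ are specified by nonzero rational multiples, and the weights are rational. The output is a rational vector $y$, which represents $v=y/\|y\|$.

**Theorem 1.1.** *There is a deterministic algorithm which, given unit vectors $u_1,\dots,u_n\in\mathbb R^d$, a positive probability vector $p$, and $0<\epsilon\le1$, finds a unit vector $v$ with*
$$\sum_{j=1}^n\frac{p_j^2}{\langle u_j,v\rangle^2}\le4+\epsilon .$$
*Its running time is polynomial in the input length and $1/\epsilon$. In particular, for equal weights, $\sum_j\langle u_j,v\rangle^{-2}\le(4+\epsilon)n^2$.*

We know of no earlier polynomial-time algorithm with an $O(n^2)$ guarantee. Bang's argument gives $\min_j|\langle u_j,v\rangle|=\Omega(1/n)$, and hence $O(n^3)$.

Theorem 1.1 implies that the product in (1) is at least $((4+\epsilon)n)^{-n/2}$. A closer analysis of the same algorithm gives more.

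**Theorem 1.2.** *There is a deterministic polynomial-time algorithm which, given unit vectors $u_1,\dots,u_n\in\mathbb R^d$, finds a unit vector $v$ with*
$$\prod_{j=1}^n|\langle u_j,v\rangle|\ge(1.23\,n)^{-n/2}.$$

For comparison, Gaussian rounding of the natural semidefinite relaxation [AGGS17, YP22] gives, over the reals, the constant $2e^\gamma\approx3.56$ in place of $1.23$, where $\gamma$ is Euler's constant. Frenkel's existence bound [Fre08], which preceded the solution of the conjecture, has the constant $1.91$.

These theorems fall short of the sharp constants in (1) and (2). They settle the algorithmic problem for (2) only up to the factor $4+\epsilon$.

#### 1.2.2 A matrix inequality

Suppose that $u_1,\dots,u_n$ span $\mathbb R^d$. We call a positive definite matrix $K$ *balanced* for these vectors if
$$K^2=\sum_{j=1}^n\frac{u_ju_j^T}{u_j^TK^{-1}u_j}.\tag{3}$$
A balanced matrix always exists, and its trace is $n$ (Lemma 5.1).

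**Theorem 1.3.** *Let $K$ be balanced for the unit vectors $u_1,\dots,u_n$. For all $\theta_1,\dots,\theta_n\in\mathbb R$ there is a point $y$ with $\|y\|\le2\sqrt n$, lying on none of the hyperplanes $\langle u_j,\cdot\rangle=\theta_j$, such that*
$$\sum_{j=1}^n\frac{u_ju_j^T}{(\langle u_j,y\rangle-\theta_j)^2}\preceq K.$$

Setting $\theta=0$ and taking traces recovers (2) up to a factor of $4$. The additional content is that one point obeys the bound in every direction at once, with a matrix that is fixed before the offsets are chosen.

The unit vectors $u_j$ form a *tight frame* if $\sum_ju_ju_j^T=(n/d)I$. In this case $K=(n/d)I$ is balanced, and we obtain:

**Corollary 1.4.** *If the unit vectors $u_1,\dots,u_n$ form a tight frame in $\mathbb R^d$, then some unit vector $v$ satisfies*
$$\sum_{j=1}^n\frac{u_ju_j^T}{\langle u_j,v\rangle^2}\preceq\frac{4n^2}{d}\,I.$$

### 1.3 Application: unsliced edges of the integer lattice

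Given an arrangement of hyperplanes, call a point $z\in\mathbb Z^d$ *clear* if $z$ and its $2d$ neighbors $z\pm e_i$ lie in one open cell. The diagonal entries of the matrix in Theorem 1.3 are the quantities needed to round a point to the lattice without leaving its cell.

**Theorem 1.5.** *Let $K$ be balanced for the unit normals of $n$ affine hyperplanes in $\mathbb R^d$. Then there is a clear point $z\in\mathbb Z^d$ with*
$$\|z\|\le18\sqrt{n\max_iK_{ii}}+\sqrt d.$$
*If the normals form a tight frame, there is a clear point with $\|z\|\le19\,n/\sqrt d$. The order of this last bound is optimal.*

**Related work.** Our proofs use several earlier ideas.

- Maximizing a convex function minus a quadratic is a form of Bang's argument [Ban51]. Smooth convex functions appear in Nazarov's adaptation of it [Naz97].
- The convex program behind our weights is the one used for positive semidefinite permanents and products of linear forms by Anari, Gurvits, Oveis Gharan and Saberi [AGGS17] and by Yuan and Parrilo [YP22].
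- The matrix scaling (3) appears, in regularized form, in Xie's work on slicing the hypercube [Xie26]. Xie applies Bang's argument in this metric and then rounds with a vector-balancing theorem. That argument bounds each summand in Theorem 1.3 separately, whereas we bound their sum.

### 1.4 Techniques

Bang's argument can be viewed as maximizing
$$\sum_jr_j|\langle u_j,y\rangle|-\tfrac12\|y\|^2.$$
Since the absolute value has bounded slope, the maximizer has bounded norm. Since it has a corner at zero, the maximizer stays away from each hyperplane. But the absolute value has no curvature elsewhere, so the Hessian at the maximizer carries no information.

We spread the curvature out. The function $1/s^2$ is integrable at infinity, so there is a convex function $\varphi$ of bounded slope with $\varphi''(s)=1/s^2$ for $|s|\ge1$ and $\varphi''(s)>1$ for $|s|<1$. We maximize
$$\sum_jr_j^2\,\varphi\big(\langle u_j,y\rangle/r_j\big)-\tfrac12\|y\|^2.$$
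At any local maximum, the second-derivative test rules out $|\langle u_j,y\rangle|<r_j$. The same test then reads
$$\sum_j\frac{r_j^2}{\langle u_j,y\rangle^2}\,u_ju_j^T\preceq I.$$

It remains to choose the scales. We take $r_j^2=p_jw_j$, where the weights $w$ satisfy $\sum_jw_ju_ju_j^T\preceq I$. The last display produces new weights that satisfy the same constraint. If $\sum_jp_j^2/\langle u_j,y\rangle^2>1$, then moving $w$ towards the new weights increases $\sum_jp_j\log w_j$. The algorithm alternates between these two improvements.

### 1.5 Organization

Section 2 contains definitions and basic facts. We prove Theorem 1.1 in Section 3 and Theorem 1.2 in Section 4. The matrix inequality is proved in Section 5 and applied to the lattice in Section 6. Section 7 lists the questions that remain.

## 2 Definitions and Background

### 2.1 Basic Definitions

We write $\|\cdot\|$ for the Euclidean norm, and $A\preceq B$ if $B-A$ is positive semidefinite. Logarithms are natural, and inequalities between vectors are coordinatewise.

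A vector $w\in\mathbb R_{\ge0}^n$ is *feasible* if $\sum_jw_ju_ju_j^T\preceq I$.

**Fact 2.1.** *The feasible vectors form a convex subset of $[0,1]^n$. This set contains every probability vector and is closed under decreasing coordinates. If $w$ is feasible and $p$ is a probability vector, then for all $y\in\mathbb R^d$,*
$$\sum_jw_j\langle u_j,y\rangle^2\le\|y\|^2\qquad\text{and}\qquad\sum_j\sqrt{p_jw_j}\,|\langle u_j,y\rangle|\le\|y\|.\tag{4}$$

Indeed, evaluating the constraint at $u_j$ gives $w_j\le1$, and probability vectors are feasible because $u_ju_j^T\preceq I$. The second inequality in (4) follows from the first by Cauchy–Schwarz.

For $1<M\le2$, let $\varphi=\varphi_M$ be the even convex $C^2$ function determined by
$$\varphi(0)=\varphi'(0)=0,\qquad\varphi''(s)=\min\{M,\,1/s^2\}.$$
Integration gives $\varphi'(s)=2\sqrt M-1/s$ for $s\ge M^{-1/2}$. This yields the following.

**Fact 2.2.**

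1. *$|\varphi'(s)|\le2\sqrt M$ for all $s$.*
2. *If $\varphi''(s)<M$, then $s\ne0$, $\varphi''(s)=1/s^2$, and $s\varphi'(s)=2\sqrt M\,|s|-1$.*
3. *$\varphi''$ is Lipschitz with constant $2M^{3/2}\le6$.*

### 2.2 Vector Balancing

The following theorem is needed only in Section 6.

**Theorem 2.3** (Guo, Fang and Lu [GFL26]). *For any $v_1,\dots,v_m\in\mathbb R^n$ with $\|v_i\|\le1$, there are sign choices $\varepsilon_i\in\{-1,1\}$ such that $\|\sum_i\varepsilon_iv_i\|_\infty<3\sqrt{2\pi}$.*

## 3 Strong Polarization

Throughout this section $p$ is a positive probability vector and $p_*=\min_jp_j$. We fix a rational $0<\delta\le1/10$ and put $M=1+2\delta$. Note that $\sqrt M\le1+\delta$.

### 3.1 Overview of proof

For a feasible $w$ with positive coordinates, set $r_j=\sqrt{p_jw_j}$ and
$$F_w(y)=\sum_jr_j^2\,\varphi(s_j)-\tfrac12\|y\|^2,\qquad\text{where }s_j=\langle u_j,y\rangle/r_j.$$
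Its derivatives are
$$\nabla F_w(y)=\sum_jr_j\varphi'(s_j)u_j-y,\qquad\nabla^2F_w(y)=\sum_j\varphi''(s_j)u_ju_j^T-I.\tag{5}$$
We say that $y$ is *stable* for $w$ if $\|\nabla F_w(y)\|\le\delta$ and $\nabla^2F_w(y)\preceq\delta I$. We also write
$$S(y)=\sum_j\frac{p_j^2}{\langle u_j,y\rangle^2},\qquad L(w)=\sum_jp_j\log w_j.$$

The proof rests on three claims.

**Claim 3.1.** *If $y$ is stable for $w$, then $\|y\|\le2+3\delta$ and $\varphi''(s_j)<M$ for all $j$. Moreover, the vector $h$ with coordinates*
$$h_j=\frac{p_jw_j}{(1+\delta)\langle u_j,y\rangle^2}$$
*is well defined and feasible.*

**Claim 3.2.** *Given a feasible $w\ge\delta p$, a point stable for $w$ can be found in $\mathrm{poly}(n,1/\delta,1/p_*)$ steps. Each step requires a gradient and an approximate top eigenvector of the Hessian.*

**Claim 3.3.** *Suppose that $w\ge\delta p$ is feasible, $y$ is stable for $w$, and $S(y)\ge1+4.5\delta$. Then from $w$ and $y$ we can compute a feasible $w'\ge\delta p$ with*
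$$L(w')\ge L(w)+\delta^4p_*^2/4.$$

#### 3.1.1 Proof of Theorem 1.1 assuming the claims

We first record what the algorithm produces.

**Proposition 3.4.** *In time polynomial in the input length, $1/\delta$ and $1/p_*$, one can find a positive feasible $w$ and a point $y$, stable for $w$, with $S(y)\le1+5\delta$.*

**Proof.** Start from $w=p$ and repeat the following.

1. Find a point $y$ stable for $w$, using Claim 3.2.
2. Compute $S(y)$ accurately enough to certify either $S(y)\le1+5\delta$ or $S(y)\ge1+4.5\delta$.
3. In the first case, stop. In the second, replace $w$ by the vector $w'$ of Claim 3.3.

Initially $L(w)=\sum_jp_j\log p_j\ge-\log n$. Since feasible vectors lie in $[0,1]^n$, we always have $L(w)\le0$. Hence there are $O(\log n/(\delta^4p_*^2))$ replacements. Finite precision is discussed in Section 3.5. ∎

To prove Theorem 1.1, take a rational $\delta$ with $\epsilon/200\le\delta\le\epsilon/100$. Apply the proposition to the probability vector
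$$p'_j=\frac{p_j+\delta/n}{1+\delta}.$$
Its coordinates are at least $\delta/(2n)$, so the running time is as stated.

Let $v=y/\|y\|$. Since $p_j\le(1+\delta)p_j'$, Claim 3.1 gives
$$\sum_j\frac{p_j^2}{\langle u_j,v\rangle^2}\le(1+\delta)^2(2+3\delta)^2(1+5\delta)\le4e^{10\delta}\le4+\epsilon.\qquad∎$$

### 3.2 Stable points: proof of Claim 3.1

By (5), stability implies
$$\sum_j\varphi''(s_j)\,u_ju_j^T\preceq(1+\delta)I.\tag{6}$$
Every summand is positive semidefinite. Evaluating at $u_j$ therefore gives $\varphi''(s_j)\le1+\delta<M$. By Fact 2.2(2), $\langle u_j,y\rangle\ne0$ and
$$\varphi''(s_j)=\frac1{s_j^2}=\frac{p_jw_j}{\langle u_j,y\rangle^2}.$$
Thus (6) says exactly that $h$ is feasible.

Next, take the inner product of the gradient formula in (5) with $y$:
$$\|y\|^2=\sum_jr_j\varphi'(s_j)\langle u_j,y\rangle-\langle\nabla F_w(y),y\rangle.\tag{7}$$
By Fact 2.2(1) and (4), the right side is at most $(2\sqrt M+\delta)\|y\|$. Hence $\|y\|\le2+3\delta$. ∎

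### 3.3 Finding a stable point: proof of Claim 3.2

We use the standard combination of gradient steps and curvature steps for finding approximate second-order stationary points (compare [NP06]).

By Fact 2.2(1) and (4),
$$F_w(y)\le2\sqrt M\,\|y\|-\tfrac12\|y\|^2\le2M.\tag{8}$$
Also $F_w(0)=0$. So an ascent started at the origin gains at most $2M$ in total, and it stays in the ball of radius $4\sqrt M\le5$.

By (5), the Hessian has operator norm at most $2n$. Since $r_j\ge p_*\sqrt\delta\ge p_*\delta$, Fact 2.2(3) shows that the Hessian is Lipschitz in operator norm with constant
$$\rho=\frac{6n}{p_*\delta}.$$

Starting from $y=0$, we make steps of two kinds.

- **Gradient step.** If $\|\nabla F_w(y)\|\ge\delta/2$, move to $y+\nabla F_w(y)/(2n)$. By Taylor's theorem this increases $F_w$ by at least
$$\frac{\|\nabla F_w(y)\|^2}{4n}\ge\frac{\delta^2}{16n}.$$

- **Curvature step.** Suppose that a unit vector $e$ satisfies $e^T\nabla^2F_w(y)\,e\ge\delta/2$. Choose its sign so that $\langle\nabla F_w(y),e\rangle\ge0$, and move to $y+(\delta/\rho)e$. This increases $F_w$ by at least
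$$\frac\delta4\Big(\frac\delta\rho\Big)^2-\frac\rho6\Big(\frac\delta\rho\Big)^3=\frac{\delta^3}{12\rho^2}.$$

At each point, approximate computations of the gradient and of a top eigenvector either supply one of these steps or certify that $y$ is stable. By (8), the number of steps is $O(n/\delta^2+\rho^2/\delta^3)$. ∎

### 3.4 Improving the weights: proof of Claim 3.3

Let $h$ be the feasible vector from Claim 3.1. Since $\delta\le1/10$,
$$\sum_jp_j\frac{h_j}{w_j}=\frac{S(y)}{1+\delta}\ge1+3\delta.$$
Put $g=(1-\delta)h+\delta p$. Then $g$ is feasible, $g\ge\delta p$, and
$$\sum_jp_j\frac{g_j}{w_j}\ge(1-\delta)(1+3\delta)\ge1+\delta.$$

Let $\xi_j=g_j/w_j-1$ and $B=1/(\delta p_*)$. Because $0\le g_j\le1$ and $w_j\ge\delta p_*$, we have $|\xi_j|\le B$. Set
$$\eta=\frac{\delta}{2B^2},\qquad w'=(1-\eta)w+\eta g.$$
By convexity, $w'$ is feasible and $w'\ge\delta p$. Using $\log(1+t)\ge t-t^2$ for $|t|\le1/2$, we get
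$$L(w')-L(w)=\sum_jp_j\log(1+\eta\xi_j)\ge\eta\delta-\eta^2B^2=\frac{\delta^4p_*^2}{4}.\qquad∎$$

### 3.5 Finite precision

Let $N=nd/(\delta p_*)$. All iterates $y$ lie in a ball of constant radius, and each $w_j$ and $r_j$ is at least $N^{-O(1)}$. At a stable point the same lower bound holds for $|\langle u_j,y\rangle|$, because $h_j\le1$. Hence the gradient, the Hessian, $S(y)$ and $w'$ can be computed to inverse-polynomial accuracy with $O(\log N)$ bits of precision. Each test in the algorithm has a gap of order $\delta$ between its two outcomes.

The function $F_w$ has a polynomially bounded gradient on this ball. We may therefore round each iterate to a rational grid of mesh $N^{-C}$, for a sufficiently large absolute constant $C$, and lose at most half of the gain guaranteed in Section 3.3.

Likewise, we approximate each $w_j'$ from below on this grid, and then take the maximum with $\delta p_j$. The resulting vector lies between $\delta p$ and $w'$, so it is feasible. It retains at least half of the gain in Claim 3.3.

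The algorithm thus runs in polynomial time in the bit model.

## 4 Linear Polarization

To prove Theorem 1.2 we improve the estimate $\|y\|\le2+3\delta$. The norm of $y$ can approach $2$ only if many of the inner products $|\langle u_j,y\rangle|$ are large, and in that case their product is large too. The following inequality quantifies this trade-off.

**Lemma 4.1.** *For every $x>0$,*
$$\log x\ge\frac{10x}{7+3x}-1+\frac3{10}\Big(1-\frac1x\Big).$$

**Proof.** Let $f(x)$ be the left side minus the right side. Then $f(1)=0$, and
$$f'(x)=\frac1x-\frac{70}{(7+3x)^2}-\frac3{10x^2}=\frac{(x-1)(90x^2-217x+147)}{10x^2(7+3x)^2}.$$
The quadratic factor has discriminant $47089-52920<0$, so it is positive. Hence $f$ attains its minimum at $x=1$. ∎

**Proof of Theorem 1.2.** Apply Proposition 3.4 with $p_j=1/n$ and $\delta=10^{-4}$. Put $x_j=\langle u_j,y\rangle^2/p_j$. The proposition and (4) give
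$$\sum_j\frac{p_j}{x_j}\le1+5\delta,\qquad\sum_jp_jw_jx_j\le\|y\|^2.\tag{9}$$

By Claim 3.1 and Fact 2.2(2), the $j$th summand in (7) equals $2\sqrt M\,r_j|\langle u_j,y\rangle|-r_j^2$. Using $\sqrt M\le1+\delta$, the second inequality in (4), and $\|y\|\le2+3\delta$, we obtain
$$\|y\|^2\le\sum_j\big(2r_j|\langle u_j,y\rangle|-r_j^2\big)+3\delta\|y\|\le\sum_jp_j\big(2\sqrt{w_jx_j}-w_j\big)+7\delta.$$

Write $\|y\|^2=\frac74\|y\|^2-\frac34\|y\|^2$. Bound the first term by the last display and the second by (9). This gives
$$\|y\|^2\le\sum_jp_j\Big(\frac72\sqrt{w_jx_j}-\frac{7+3x_j}{4}\,w_j\Big)+\frac{49}4\delta.$$
The expression in parentheses is a concave quadratic in $\sqrt{w_j}$, with maximum value $49x_j/(4(7+3x_j))$. Therefore
$$\frac{40}{49}\|y\|^2\le\sum_jp_j\frac{10x_j}{7+3x_j}+10\delta.\tag{10}$$

Now average Lemma 4.1 over $j$, and apply (9), (10) and $t-1\ge\log t$:
$$\sum_jp_j\log x_j\ge\frac{40}{49}\|y\|^2-1-12\delta\ge\log\Big(\frac{40}{49}\|y\|^2\Big)-12\delta.$$
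For $v=y/\|y\|$ we have $x_j=n\|y\|^2\langle u_j,v\rangle^2$. It follows that
$$\Big(\prod_j\langle u_j,v\rangle^2\Big)^{1/n}\ge\frac{40}{49\,e^{12\delta}\,n}\ge\frac1{1.23\,n}.\qquad∎$$

## 5 The Matrix Inequality

We first show that balanced matrices exist. The variational problem is the one used in [Xie26], without its regularizing terms.

**Lemma 5.1.** *Unit vectors $u_1,\dots,u_n$ that span $\mathbb R^d$ admit a balanced matrix. If $K$ is balanced, and we put $\sigma_j=(u_j^TK^{-1}u_j)^{1/2}$ and $q_j=K^{-1}u_j/\sigma_j$, then*
$$\sum_jq_jq_j^T=I,\qquad q_j^TKq_j=1,\qquad\operatorname{tr}K=n.\tag{11}$$

**Proof.** On positive definite matrices, consider
$$\Psi(K)=\operatorname{tr}K+\sum_j\log(u_j^TK^{-1}u_j).$$
Let $\Lambda$ and $\lambda$ be the largest and smallest eigenvalues of $K$. Every $u_j^TK^{-1}u_j$ is at least $1/\Lambda$. Since the vectors span $\mathbb R^d$, one of these numbers is at least $c/\lambda$, where $c>0$ depends only on the vectors. Consequently
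$$\Psi(K)\ge\Lambda-n\log\Lambda+\log(c\Lambda/\lambda).$$
So the sublevel sets of $\Psi$ are compact subsets of the positive definite cone, and a minimizer exists. At a minimizer the gradient
$$I-\sum_j\frac{K^{-1}u_ju_j^TK^{-1}}{u_j^TK^{-1}u_j}$$
vanishes, which is equivalent to (3).

For any balanced $K$, the first identity in (11) is a restatement of (3). The second follows from the definition of $q_j$. Together they give $\operatorname{tr}K=\sum_jq_j^TKq_j=n$. ∎

**Proof of Theorem 1.3.** Write $\ell_j(y)=\langle u_j,y\rangle-\theta_j$. For $1<M\le2$, consider
$$G(y)=\sum_j\varphi_M(s_j)-\tfrac12y^TKy,\qquad\text{where }s_j=\ell_j(y)/\sigma_j.$$
The first term grows at most linearly, so $G$ attains its maximum at some point $y$.

The gradient vanishes there, which says $y=\sum_j\varphi'(s_j)q_j$. By (11), the matrix with columns $q_j$ has operator norm $1$. Hence
$$\|y\|^2\le\sum_j\varphi'(s_j)^2\le4Mn.$$

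The second-derivative test gives
$$\sum_j\varphi''(s_j)\frac{u_ju_j^T}{\sigma_j^2}\preceq K.\tag{12}$$
Evaluate both sides at $q_j$, and keep only the $j$th summand. Since $\langle u_j,q_j\rangle=\sigma_j$ and $q_j^TKq_j=1$, we get $\varphi''(s_j)\le1<M$. By Fact 2.2(2), $\varphi''(s_j)=\sigma_j^2/\ell_j(y)^2$. Thus $|\ell_j(y)|\ge\sigma_j$, and (12) becomes
$$\sum_j\frac{u_ju_j^T}{\ell_j(y)^2}\preceq K.$$

Finally, let $M\downarrow1$ and pass to a convergent subsequence of the maximizers. The bounds $|\ell_j(y)|\ge\sigma_j>0$ ensure that the matrix inequality persists in the limit, where $\|y\|\le2\sqrt n$. ∎

Corollary 1.4 is the case $\theta=0$ and $K=(n/d)I$, with $v=y/\|y\|$.

## 6 Application to the Integer Lattice

We use Theorem 2.3 through the standard bit-by-bit rounding of Lovász, Spencer and Vesztergombi [LSV86].

**Lemma 6.1.** *Let $B$ be an $n\times d$ matrix whose columns have norm at most $\mu$. For every $y\in\mathbb R^d$ there is $z\in\mathbb Z^d$ with*
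$$\|z-y\|_\infty\le1\qquad\text{and}\qquad\|B(z-y)\|_\infty\le3\sqrt{2\pi}\,\mu.$$

**Proof.** Suppose first that $y\in2^{-m}\mathbb Z^d$ with $m\ge1$. Apply Theorem 2.3 to the columns $i$ for which $2^my_i$ is odd, and move those coordinates by $\varepsilon_i2^{-m}$. The new point lies in $2^{-(m-1)}\mathbb Z^d$. Its image under $B$ has moved by at most $2^{-m}\cdot3\sqrt{2\pi}\,\mu$ in each coordinate. Repeating this and summing the geometric series gives both bounds.

For general $y$, approximate it by dyadic points. Some lattice point $z$ serves for infinitely many of them, and it satisfies both bounds in the limit. ∎

**Proof of Theorem 1.5.** Write the hyperplanes as $\ell_j(x)=\langle u_j,x\rangle-\theta_j=0$, and put $s=9\sqrt{\max_iK_{ii}}$. Apply Theorem 1.3 to the offsets $\theta_j/s$, and multiply the resulting point by $s$. We obtain $y$ with
$$\|y\|\le2s\sqrt n,\qquad\sum_j\frac{u_ju_j^T}{\ell_j(y)^2}\preceq\frac K{s^2}.$$

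Let $B$ be the matrix with rows $u_j^T/\ell_j(y)$. The diagonal entries of the last inequality show that each column of $B$ has norm at most $1/9$. Let $z$ be given by Lemma 6.1. If $x$ is $z$ or one of its neighbors, then for every $j$,
$$\Big|\frac{\ell_j(x)}{\ell_j(y)}-1\Big|=\big|(B(x-y))_j\big|\le\frac{3\sqrt{2\pi}+1}{9}<1.$$
So all these points lie in the open cell of $y$, and $z$ is clear. Its norm is at most $2s\sqrt n+\sqrt d$, as claimed.

For a tight frame we have $K=(n/d)I$ and $n\ge d$, so this bound is at most $19\,n/\sqrt d$.

To see that the order is optimal, take the $n=d(2t+1)$ hyperplanes $x_i=m$, where $1\le i\le d$ and $m$ is an integer with $|m|\le t$. Their normals form a tight frame. Every lattice point off these hyperplanes has norm at least $(t+1)\sqrt d\ge n/(2\sqrt d)$. ∎

## 7 Discussion

The main remaining question is whether a deterministic or randomized polynomial-time algorithm can attain the sharp constants in (1) and (2). Our factor $4$ is the square of
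$$\int_0^\infty\min\{1,s^{-2}\}\,ds=2.$$
Half of this integral keeps the point away from each hyperplane, and the other half controls the sum of inverse squares. We also do not know the best constant in Theorem 1.3. Orthonormal vectors show that the radius $2\sqrt n$ cannot be reduced below $\sqrt n$.

Theorem 1.5 does not settle the conjecture that slicing all edges of the $d$-dimensional cube requires $\Omega(d)$ hyperplanes, for which Wang and Zhang [WZ26] proved the bound $\Omega(d/\log d)$. There are two obstacles. Our point is controlled in the Euclidean norm rather than coordinate by coordinate, and the diagonal of a balanced matrix need not be uniformly small.
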